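\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\Large\bf Uniqueness of Static Black Holes in Massive 3D Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf ABSTRACT}\end{center}

The static black holes of `New Massive Gravity' at $\lambda=-1$ were found from a circularly symmetric ansatz with one free function. We prove uniqueness theorems that need neither the ansatz nor the symmetry. For the original sign of the Einstein-Hilbert term and any $\lambda\ge-1$, a static region enclosed by horizons is either the de Sitter static patch or, at $\lambda=-1$ only, a conformally flat black hole determined by one function on a circle. For the other sign we prove the same for $\lambda\ge3$, and for all $\lambda\ge -1$ if circular symmetry is assumed. We also classify the asymptotically anti-de Sitter static black holes at $\lambda=-1$ that have a non-negative mass aspect and no logarithmic mode, including extremal ones. In the presence of a Chern-Simons term the classification needs no asymptotic condition.

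\section{Introduction}

`New Massive Gravity' (NMG) \cite{BHT1} has black holes that are not locally of constant curvature, which is impossible in three-dimensional Einstein gravity. Its cosmological extension (CNMG) is the $\mu\to\infty$ limit of the `general' model (CGMG) with action
\be\label{action}
I=\int d^3x\left\{\sqrt{|g|}\left[\sigma R+\frac1{m^2}\Big(R_{\mu\nu}R^{\mu\nu}-\frac38R^2\Big)-2\lambda m^2\right]+\frac1\mu{\cal L}_{\rm LCS}\right\},
\ee
where ${\cal L}_{\rm LCS}$ is the Lorentz-Chern-Simons term. We follow the conventions of \cite{BHT2}: $\sigma=\pm1$, and $m^2$ may have either sign. It will be useful to define
\be
k=-2\sigma m^2\,,\qquad \eta=m^4(1+\lambda)\,,\qquad \ell=|k|^{-1/2}\,.
\ee
Maximally symmetric vacua exist for $\lambda\ge-1$. Their cosmological constants and graviton masses are $\Lambda=k\pm2\sqrt\eta$ and $M^2=k\pm\sqrt\eta$. The original choice of signs in \cite{BHT1} has $k>0$, as do all the unitary de Sitter (dS) vacua found in \cite{BHT2}.

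Bergshoeff, Hohm and Townsend \cite{BHT2} solved the field equations for metrics of the form
\be\label{ansatz}
ds^2=-f(\varrho)\,dt^2+f(\varrho)^{-1}d\varrho^2+\varrho^2d\theta^2\, .
\ee
They found only constant curvature unless $\lambda=-1$, in which case $f=a_0+a_1\varrho-k\varrho^2$. These solutions, obtained independently by Oliva, Tempo and Troncoso \cite{OTT}, include dS black holes when $k>0$, and anti-de Sitter (adS) black holes when $k<0$.

It is natural to ask how much of this conclusion is due to the ansatz. The Lifshitz black hole at $\lambda=-13$ \cite{Lif} is not of the form (\ref{ansatz}), and the `pure-K' model has non-circular static black holes, known as `black flowers' \cite{BTTT,AKT}. On the other hand, it was suggested in \cite{GGI} that a no-hair property should forbid dS black holes for $\lambda\neq-1$. The closest uniqueness result of which we are aware \cite{ABHJ} concerns circularly symmetric metrics of Kerr-Schild type, and so again involves a single function of one variable.

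Here we consider the general static metric
\be\label{static}
ds^2=-V^2dt^2+\gamma_{ij}dx^idx^j\,,
\ee
where $V$ and $\gamma$ are arbitrary smooth fields on a surface $\Sigma$. We do not assume analyticity or any further symmetry, and we do not fix the number of horizons. The solutions that emerge at $\lambda=-1$ are
\begin{align}
k>0:\quad ds^2&=-\sin^2(r/\ell)\,dt^2+dr^2+\big[1+\beta\cos(r/\ell)\big]^2d\theta^2\,, && 0\le r\le\pi\ell\,,\label{dS}\\
k<0:\quad ds^2&=-\sinh^2(r/\ell)\,dt^2+dr^2+\big[\alpha+\beta\cosh(r/\ell)\big]^2d\theta^2\,, && r\ge0\,,\label{adS}\\
k<0:\quad ds^2&=-e^{2r/\ell}\,dt^2+dr^2+\big[\alpha+\beta e^{r/\ell}\big]^2d\theta^2\,, && r\in\mathbb R\,.\label{ext}
\end{align}
The coordinate $\theta$ has arbitrary period, and $\alpha,\beta$ are periodic functions of $\theta$, restricted only by positivity of the square brackets. Constant $\alpha,\beta$ give the black holes of \cite{BHT2,OTT}, with (\ref{ext}) the extremal case, and $\beta=0$ gives the (a)dS$_2\times S^1$ vacua \cite{Clem,BHT2}. The others are (a)dS analogues of the black flowers. We claim no novelty for these metrics (see also \cite{AA}); our purpose is to show that there are no others.

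Our results are as follows. The precise meaning of `solution with a horizon', and the fall-off conditions (F1) and (F2), are given in section \ref{sec:hyp}.

\begin{itemize}
\item[(A)] {\it Let $\mu$ be finite. There is no static solution for $\lambda<-1$, and every static solution has constant curvature for $\lambda>-1$. For $\lambda=-1$, a static solution with a horizon is the dS static patch or one of (\ref{dS})--(\ref{ext}).}

\item[(B)] {\it Let $\mu=\infty$ and $\lambda\ge-1$, and suppose that either $k>0$ or $\lambda\ge3$. A static solution with a horizon and bounded $V$ is the dS static patch or, if $\lambda=-1$, the black hole (\ref{dS}).}

\item[(C)] {\it Let $\mu=\infty$, $\lambda=-1$ and $k<0$. A static solution with a horizon and unbounded $V$ that satisfies (F1) and (F2) is (\ref{adS}) or (\ref{ext}).}

\item[(D)] {\it Let $\mu=\infty$ and $\lambda\ge-1$, with either sign of $k$. A circularly symmetric static region bounded by two non-degenerate horizons exists only if $\lambda=-1$ and $k>0$. It is then (\ref{dS}) with constant $\beta$.}
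\end{itemize}

The restriction on the couplings in (B) says that at least one vacuum has $M^2\ge0$. Results (B) and (C) play the role in CNMG of Israel's theorem \cite{Israel}.

Two of our arguments are adapted from earlier work. The first step of (A) is the observation made by Aliev and Nutku for topologically massive gravity \cite{AN}; see \cite{Arv} for a similar application to minimal massive gravity. For $\lambda>-1$ we adapt the method of Gursky and Viaclovsky \cite{GV} (see also \cite{CMM}). Their theorem concerns closed Riemannian solutions of the model without an Einstein-Hilbert term, and states, in our notation, that these have constant curvature if $\eta\ge0$.

At $\lambda=-1$ constant curvature is no longer the right conclusion, and our main tool is instead an elliptic equation, (\ref{master}) below, for a single component of the Schouten tensor. Its maximum principle holds for either sign of the `hair'. Result (D) follows from an invariant region of the radial equations.

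\section{The static field equations}

The CNMG field equation is $\sigma G_{\mu\nu}+\lambda m^2g_{\mu\nu}+K_{\mu\nu}/(2m^2)=0$, where \cite{BHT1}
\be
K_{\mu\nu}=2\Box R_{\mu\nu}-\tfrac12\big(\nabla_\mu\nabla_\nu+g_{\mu\nu}\Box\big)R-8R_{\mu}{}^{\rho}R_{\rho\nu}+\tfrac92RR_{\mu\nu}+\big(3R_{\rho\tau}R^{\rho\tau}-\tfrac{13}8R^2\big)g_{\mu\nu}\, .
\ee
We introduce the Schouten tensor, a shifted version of it, and the Cotton tensor:
\be
S_{\mu\nu}=R_{\mu\nu}-\tfrac14Rg_{\mu\nu}\,,\qquad P_{\mu\nu}=S_{\mu\nu}-\tfrac k2g_{\mu\nu}\,,\qquad C_{\rho\mu\nu}=\nabla_\rho P_{\mu\nu}-\nabla_\mu P_{\rho\nu}\, .
\ee
We write $T=\tr P$, so the Bianchi identity is $\nabla^\mu P_{\mu\nu}=\nabla_\nu T$. If $P$ has eigenvalues $p_1,p_2,p_3$, then the coordinate planes of its eigenframe have sectional curvatures $p_i+p_j+k$. Its cofactor tensor $\cof P$ has eigenvalues $p_2p_3$, $p_3p_1$, $p_1p_2$. Commuting derivatives gives
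\be\label{comm}
\nabla^\rho C_{\rho\mu\nu}=\Box P_{\mu\nu}-\nabla_\mu\nabla_\nu T-3(S^2)_{\mu\nu}+(\tr S^2)g_{\mu\nu}\,,
\ee
and hence $K_{\mu\nu}=2\nabla^\rho C_{\rho\mu\nu}-2(\cof S)_{\mu\nu}$. Since $\cof P=\cof S-\sigma m^2G+m^4g$, the field equation is
\be\label{fe}
\nabla^\rho C_{\rho\mu\nu}=(\cof P)_{\mu\nu}-\eta\, g_{\mu\nu}\, .
\ee
The left side is traceless, so that
\be\label{trace}
p_1p_2+p_2p_3+p_3p_1=3\eta\,,\qquad\text{or}\qquad T^2-\tr P^2=6\eta\, .
\ee

For the metric (\ref{static}), time reflection shows that $P$ consists of a function $p=P^t{}_t$ and a symmetric tensor $Q_{ij}=P_{ij}$ on $\Sigma$. It also shows that the components of $P$, $\nabla P$ and $C$ with an odd number of time indices vanish. The Lorentzian norms of these tensors are therefore sums of squares. We define
\be
a=\nabla V/V\,,\qquad U=Q+p\gamma\,,
\ee
where $a$ is the acceleration of static observers. In equations on $\Sigma$, all derivatives and traces refer to $\gamma$. The sectional curvatures give
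\be\label{hess}
\nabla\nabla V=-V(U+k\gamma)\,,\qquad {\cal K}=\tr Q+k\,,
\ee
where ${\cal K}$ is the Gauss curvature of $\Sigma$. The Cotton tensor is determined by the vector $c_i=C_{it}{}^t$. Its definition and the Bianchi identity give
\be\label{cdef}
c=\nabla p-(Q-p\gamma)a=\dv Q-\nabla\tr Q\,,\qquad C_{lij}=c_i\gamma_{lj}-c_l\gamma_{ij}\, .
\ee
One then finds that
\be
\nabla^\rho C_{\rho t}{}^t=\dv c\,,\qquad \nabla^\rho C_{\rho ij}=\nabla_jc_i+2a_jc_i-(\dv c+a\cdot c)\gamma_{ij}\, .
\ee
Equations (\ref{fe}) and (\ref{trace}) become
\begin{align}
\det Q+p\tr Q&=3\eta\,,\label{s1}\\
\dv c&=\det Q-\eta\,,\label{s2}\\
\nabla_j(V^2c_i)&=V^2\big[(a\cdot c+\eta)\gamma_{ij}-p\,Q_{ij}\big]\, .\label{s3}
\end{align}

We shall make much use of the two functions
\be
E=|\nabla V|^2+kV^2\,,\qquad F=Vp\, .
\ee
The first is familiar from static uniqueness arguments in Einstein gravity \cite{BGH}. From (\ref{hess}) and (\ref{cdef}),
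\be\label{grads}
\nabla E=-2V\,U\nabla V\,,\qquad \nabla F=V(c+Qa)\,,\qquad \nabla\big(VF+\tfrac12E\big)=V^2c\, .
\ee

\subsection{Horizons and fall-off}\label{sec:hyp}

We take $\Sigma$ to be connected, oriented and metrically complete, possibly with boundary. The function $V$ is positive in the interior and zero on the boundary. Tensor components are measured in an orthonormal static frame. By a {\it solution with a horizon} we mean one such that
\begin{itemize}
\item[(H1)] $\inf V=0$, and the sets $\{v_1\le V\le v_2\}$ are compact for $0<v_1\le v_2$;
\item[(H2)] as $V\to0$, the level curves of $V$ have bounded length, $\nabla V$, $P$ and $\nabla P$ stay bounded, and $c\to0$.
\end{itemize}
For finitely many regular non-degenerate horizons with compact cross-sections, (H2) is automatic. The boundary of $\Sigma$ is then the bifurcation curve, where all tensors are smooth and where boost invariance forces $c=0$. The conditions also allow degenerate horizons, which are ends of $\Sigma$ on which $V\to0$. For a black hole inside a cosmological horizon, $\Sigma$ is compact and $V$ is bounded.

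In the adS case $V$ is unbounded, and for (C) we require that, uniformly as $V\to\infty$,
\begin{itemize}
\item[(F1)] the level curves have length $O(V)$, $P=O(1/V)$ and $c=o(1/V)$;
\item[(F2)] $\liminf E\ge0$.
\end{itemize}
Condition (F1) admits the slow fall-off of the black holes of \cite{BHT2,OTT} but excludes its logarithmic partner. It holds whenever the metric has a $C^3$ conformal completion with $1/V$ as defining function, because conformal invariance of the Cotton tensor then gives $c=O(V^{-3})$.

Condition (F2) is what we mean by a non-negative mass aspect. For the BTZ metric, $E$ is a positive multiple of the mass parameter. For (\ref{ansatz}) at $\lambda=-1$ one has $E=\frac14a_1^2+ka_0$, so (F2) is just the condition for $f$ to have real roots.

\section{Conformally flat black holes}\label{sec:cf}

We first determine the solutions with a horizon for which $c=0$. The remaining sections will then only need to prove that $c$ vanishes.

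When $c=0$, equation (\ref{fe}) says that $p_ip_j=\eta$ for all $i\ne j$. The eigenvalues are real, so there is no solution for $\eta<0$. For $\eta>0$ we have $P=\pm\sqrt\eta\,g$, which means constant curvature.

For $\eta=0$ we have $\det Q=0$, and we now show that
\be\label{pzero}
\eta=0\,,\quad\det Q=0\qquad\Longrightarrow\qquad p=0\, .
\ee
Wherever $p\ne0$, (\ref{s1}) gives $\tr Q=0$ and hence $Q=0$. Then $c=0$ by (\ref{cdef}), and $\nabla F=0$ by (\ref{grads}). So $F$ is a non-zero constant on each component of $\{p\neq0\}$. By continuity such a component is closed, as well as open, in the interior of $\Sigma$, and must be all of it. This is impossible, because (H2) implies that $F\to0$ as $V\to0$. Since $T=p$ on such a component, the argument also proves (\ref{pzero}) with both sides restricted to the set $\{T<0\}$.

With $p=0$ and $c=0$, (\ref{grads}) shows that $Q\nabla V=0$ and that $E$ is constant. By (H1) this constant is non-negative, so
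\be
|\nabla V|^2=\kappa^2-kV^2\,,\qquad \kappa\ge0\, .
\ee
Where $\nabla V\ne0$ we define $r$ by $dr=dV/|\nabla V|$. Then $\gamma=dr^2+B(r,\theta)^2d\theta^2$ and $V=V(r)$, with $V''=-kV$, where a prime denotes $\partial_r$. The other equations in (\ref{hess}) are
\be\label{Beq}
\frac{V'B'}{VB}=-(\tr Q+k)=\frac{B''}B\, .
\ee
Hence $B'/V$ depends only on $\theta$. Writing $\alpha(\theta)$ for the other constant of integration, we have $B''=-k(B-\alpha)$ and
\be\label{trQ}
\tr Q=-k\alpha/B\, .
\ee
Conversely, any such metric has $p=0$, $Q\nabla V=0$ and $\det Q=0$. It therefore has $c=0$ and $\cof P=0$, and solves (\ref{fe}). It remains to find the global structure, for which we set $\ell=1$.

\begin{itemize}
\item \underline{$k<0$}.

The function $V$ has no critical points, so by (H1) the interior of $\Sigma$ is the product of a line with one level curve. This curve is a circle because $\Sigma$ is connected. For $\kappa>0$ we have $V=\kappa\sinh r$, which gives (\ref{adS}) after a rescaling of $t$. For $\kappa=0$ we have $V=e^r$, which gives (\ref{ext}).

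\item \underline{$k>0$}.

Now $\kappa>0$ and $V\le\kappa$. Let $Z=\{V=\kappa\}$. Its complement is a finite union of collars $[0,\pi/2)\times S^1$, one for each boundary circle. On each of them $V=\kappa\sin r$ and $B=\alpha+\beta\cos r$, with $\alpha\ge0$.

The set $Z$ has no interior, since $\nabla\nabla V=0$ would require $Q=-\gamma$. Every point of $Z$ is therefore the endpoint of a radial geodesic. By (\ref{trQ}), the value of $\tr Q$ at this endpoint is $-1$ if $\alpha(\theta)>0$ and $0$ if $\alpha(\theta)=0$. Continuity of $Q$ then shows that, on a given collar, $\alpha$ is either identically zero or everywhere positive.

If $\alpha\equiv0$, then $Q=0$ on the collar and its radial geodesics all end at one point. This is a non-degenerate maximum of $V$, so a punctured neighbourhood of it lies in the collar. The collar and the point thus make up all of $\Sigma$, which is a hemisphere. This is the dS static patch.

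If $\alpha>0$, the endpoints trace out an immersed closed curve, along which $\nabla\nabla V$ has eigenvalues $-\kappa$ and $0$. By the implicit function theorem, the critical points of $V$ near any point of this curve lie on one smooth arc. The curve is therefore an embedded component of $Z$. It is two-sided because $\Sigma$ is oriented, so it joins exactly two collars, and these make up all of $\Sigma$. The radial geodesics of both meet it orthogonally. We take $\theta$ to be arc length along it, so that $\alpha=1$, and let $r$ run from $0$ to $\pi$. Continuity of $B'$ at $r=\pi/2$ then gives (\ref{dS}).
\end{itemize}

The same reasoning applies to a solution of constant curvature $\Lambda$ with bounded $V$. In that case $\nabla\nabla V=-\Lambda V\gamma$, and $V$ is non-constant and attains its maximum. Hence $\Lambda>0$, and the case $\alpha\equiv0$ above, with $k$ replaced by $\Lambda$, shows that the solution is the dS static patch.

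\subsection{Finite $\mu$}

The Chern-Simons term adds to the field equation a non-zero multiple of $\varepsilon_\mu{}^{\rho\tau}C_{\rho\tau\nu}$. For a static metric this tensor has only $ti$ components, proportional to $\varepsilon_i{}^jc_j$, whereas (\ref{fe}) has only $tt$ and $ij$ components. The static solutions of CGMG are thus precisely the static solutions of CNMG with $c=0$. This proves (A).

We note that a static solution of CNMG need not solve the CGMG equations, contrary to a remark in \cite{BHT2}. The Lifshitz black hole of \cite{Lif} is a counterexample. The solutions found in \cite{BHT2} are unaffected, as they are conformally flat.

\section{Uniqueness for $\lambda>-1$}

From now on $\mu=\infty$ and $\eta\ge0$. We write $P=\tau g+e$, where $\tau=T/3$ and $e$ is traceless. Then (\ref{trace}) reads $|e|^2=6(\tau^2-\eta)$. For $\eta>0$ the sign of $T$ is therefore constant. For $\eta=0$ it may change, but $P=0$ wherever $T=0$.

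Define
\be
W=\eta T-3\det P=\tfrac13\sum_{i<j}(T-p_i-p_j)(p_i-p_j)^2=\tau|e|^2-3\det e\, .
\ee
A traceless symmetric $3\times3$ matrix obeys $|\det e|\le|e|^3/(3\sqrt6)$, so that
\be\label{Wbound}
\big|W-\tau|e|^2\big|\le|e|^2\sqrt{\tau^2-\eta}\, .
\ee
In particular, $W\le0$ wherever $T<0$. We shall integrate the divergences of static currents $J$ tangent to $\Sigma$, for which $\nabla_\mu J^\mu=V^{-1}\dv(VJ)$.

\subsection{$T<0$}

Contracting (\ref{fe}) with $P$, and using $C_{\rho\mu\nu}C^{\rho\mu\nu}=4|c|^2$, gives
\be\label{id1}
\nabla^\rho\big(P^{\mu\nu}C_{\rho\mu\nu}\big)=2|c|^2-W\, .
\ee
The current vanishes wherever $T=0$. Setting it to zero outside $\{T<0\}$ therefore produces a locally Lipschitz vector field, whose divergence is almost everywhere $2|c|^2-W$ on that set and zero elsewhere.

We integrate this divergence, with weight $V$, between two regular level curves of $V$. Each boundary term is bounded by a constant times $V|P||c|$ times the length of the curve. It tends to zero as $V\to0$ by (H2), and as $V\to\infty$ by (F1). Thus, if $V$ is bounded or (F1) holds,
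\be\label{neg}
c=0\quad\text{and}\quad W=0\qquad\text{wherever}\quad T<0\, .
\ee
This holds for any $k$ and any $\eta\ge0$.

\subsection{$T>0$}

Now let $\eta>0$ and $T>0$. We contract (\ref{fe}) with $P$ again, this time using (\ref{comm}). The curvature terms contribute
\be
\sum_{i<j}(p_i+p_j+k)(p_i-p_j)^2=3(3\tau+k)|e|^2-3W\, .
\ee
From (\ref{trace}) we have $P^{\mu\nu}\Box P_{\mu\nu}=T\Box T+|\nabla T|^2-|\nabla P|^2$. Since $Tg-P$ is divergence-free, the result is
\be\label{id2}
\nabla_\mu\big[(Tg^{\mu\nu}-P^{\mu\nu})\nabla_\nu T\big]=|\nabla P|^2-|\nabla T|^2+3(3\tau+k)|e|^2-4W\, .
\ee

Differentiating (\ref{trace}) gives $T\nabla T=P^{\mu\nu}\nabla P_{\mu\nu}$, so the Cauchy-Schwarz inequality yields
\be
|\nabla P|^2-|\nabla T|^2\ \ge\ 6\eta\,|\nabla P|^2/T^2\, .
\ee
For the remaining terms, (\ref{Wbound}) gives
\be
3(3\tau+k)|e|^2-4W\ \ge\ \Big[5\tau-4\sqrt{\tau^2-\eta}+3k\Big]|e|^2\ \ge\ 3(k+\sqrt\eta)|e|^2\, .
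\ee
The last step uses $(5\tau-3\sqrt\eta)^2-16(\tau^2-\eta)=(3\tau-5\sqrt\eta)^2$.

The condition $k+\sqrt\eta\ge0$ holds exactly when $k>0$ or $\lambda\ge3$. Suppose that it holds and that $V$ is bounded. The integral of (\ref{id2}), with weight $V$, has no boundary term by (H2). Hence $\nabla P=0$, and so $c=0$.

Summarizing, $c=0$ for either sign of $T$. By section \ref{sec:cf} the solution is the dS static patch, which proves (B) for $\lambda>-1$.

\section{The special case $\lambda=-1$}

When $\eta=0$, equation (\ref{s1}) is equivalent to $\det U=p^2$. Let $\tilde U=(\tr U)\gamma-U$ be the cofactor tensor of $U$. We show in the appendix that the function $F=Vp$ satisfies
\be\label{master}
\frac1V\dv\big(V\tilde U\nabla F\big)-2U(a,\nabla F)=\frac{E}{V^2}\,(\tr Q)\,F-2V\,(UQ)(a,a)\, .
\ee
The operator on the left degenerates where $p=0$, and $\tilde U$ may be positive in one region and negative in another. Nevertheless, (\ref{master}) has the following consequence.

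{\it If $E\ge0$ everywhere, and either $V$ is bounded or $F\to0$ and (F1) holds as $V\to\infty$, then $c=0$.}

To prove this, consider the open set $\Omega=\{\det Q>0\}$ in the interior of $\Sigma$. There the eigenvalues $q_1,q_2$ of $Q$ have a common sign $\epsilon$. By (\ref{s1}), $p$ has the opposite sign and
\be
\frac1{|p|}=\frac1{|q_1|}+\frac1{|q_2|}\, .
\ee
Thus $|p|<|q_i|$. It follows that $\epsilon U$, $\epsilon\tilde U$ and $UQ$ are positive definite on $\Omega$, and that $p^2<\det Q$.

Let $G=V|p|=-\epsilon F$ on $\Omega$, and $G=0$ elsewhere. This function is continuous, by the last inequality, and it tends to zero as $V\to0$ and as $V\to\infty$. On $\Omega$, equation (\ref{master}) becomes
\be
\frac1V\dv\big(V\epsilon\tilde U\nabla G\big)-2\epsilon U(a,\nabla G)=\frac E{V^2}\,|\tr Q|\,G+2V\,(UQ)(a,a)\ \ge\ 0\, .
\ee
The operator is now elliptic. If $\Omega$ were non-empty, then by (H1) $G$ would attain a positive maximum in $\Omega$. Hopf's strong maximum principle \cite[Theorem 3.5]{GT} says that a subsolution of such an operator is constant near an interior maximum. The set on which the maximum is attained would then be open as well as closed, and $G$ would be a positive constant. This contradicts $G\to0$, so $\Omega$ is empty.

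We now know that $\dv c=\det Q\le0$. The flux of $c$ through the level curves of $V$ tends to zero as $V\to0$ by (H2), and as $V\to\infty$ by (F1). Hence $\det Q=0$ everywhere, and $p=0$ by (\ref{pzero}). Equation (\ref{master}) then reduces to $|Qa|^2=0$, so $c=0$ by (\ref{grads}), as claimed.

\subsection{dS black holes}

For $k>0$ the condition $E\ge0$ is automatic. Any solution with a horizon and bounded $V$ therefore has $c=0$. By section \ref{sec:cf} it is the dS static patch or (\ref{dS}). This completes the proof of (B).

\subsection{AdS black holes}

For $k=-1/\ell^2$ we must deduce from (F1) and (F2) that $E\ge0$ throughout $\Sigma$ and that $F\to0$ at infinity.

We first show that $E$ does not increase along the gradient lines of $V$. By (\ref{grads}), we need $U(\nabla V,\nabla V)\ge0$.
\begin{itemize}
\item Where $T\ge0$, the relation $T^2=\tr P^2$ gives $T-p_i\ge0$ for each $i$. So $\tilde U=T\gamma-Q$ is non-negative, and hence so is $U$.
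\item Where $T<0$, we have $c=0$ by (\ref{neg}). Then $\det Q=0$ by (\ref{s2}) and $p=0$ by (\ref{pzero}). It follows from (\ref{grads}) that $U\nabla V=Q\nabla V=0$.
\end{itemize}

By (F2) there is a $v_0$ such that $V$ has no critical points in $\{V\ge v_0\}$. Let ${\cal O}$ be the set of interior points whose gradient line enters $\{V>v_0\}$. It is open, non-empty and invariant under the gradient flow. Along each of its lines $V\to\infty$, so monotonicity and (F2) imply that $E\ge0$ on ${\cal O}$.

The closure of ${\cal O}$ is also invariant, and on it $E\ge0$, which means that
\be\label{acc}
|\nabla V|\ge V/\ell\, .
\ee
A gradient line in the closure must therefore enter $\{V>v_0\}$. Thus ${\cal O}$ is closed in the interior of $\Sigma$, and (\ref{acc}) holds everywhere.

Every gradient line now crosses the compact curve $V=v_0$, so monotonicity shows that $E$ is bounded for $V\ge v_0$. Along these lines, (\ref{grads}) and (\ref{acc}) give
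\be
\left|\frac d{dV}\Big(VF+\tfrac12E\Big)\right|\le\frac{V^2|c|}{|\nabla V|}\le\ell V|c|\, .
\ee
The right side tends uniformly to zero by (F1). Hence $VF=o(V)$, that is, $F\to0$. We conclude that $c=0$, and (C) follows from section \ref{sec:cf}.

If $R\le-6/\ell^2$ everywhere then $T\le0$, and (F2) is not needed: (\ref{neg}) and the vanishing of $P$ where $T=0$ already give $c=0$.

\section{Circular symmetry}

Result (B) implies (D) unless
\be\label{range}
k<-\sqrt\eta\,,\qquad\eta\ge0\,,
\ee
which corresponds to $\sigma m^2>0$ and $-1\le\lambda<3$. We now show that, in this range, there is no solution
\be
ds^2=-V(r)^2dt^2+dr^2+B(r)^2d\theta^2\,,\qquad 0\le r\le L\,,
\ee
with $B>0$ and regular non-degenerate horizons at both $r=0$ and $r=L$.

Let $s$ and $q$ be the radial and angular eigenvalues of $Q$, and let $c$ now denote the radial component of the vector $c$. Define
\be
x=V'/V\,,\qquad y=B'/B\,,\qquad d=x-y\, .
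\ee
Equations (\ref{hess}), (\ref{cdef}) and (\ref{s1})--(\ref{s3}) become
\begin{gather}
x'=-x^2-(s+p+k)\,,\qquad y'=-y^2-(s+q+k)\,,\qquad xy=-(p+q+k)\,,\label{o1}\\
p'=x(s-p)+c\,,\qquad q'=y(s-q)-c\,,\qquad s(p+q)=3\eta-pq\,,\label{o2}\\
c'+xc=\eta-sp\,,\qquad c'+yc=sq-\eta\,,\qquad cd=pq-\eta\, .\label{o3}
\end{gather}
At $r=0$, regularity means that $V$ is odd and $B$ is even in $r$. Thus $y=c=0$ and $s=p$ there, and
\be\label{hor}
p^2+2pq=3\eta\,,\qquad y'=-(p+q+k)\,,\qquad c'=\tfrac12(\eta-p^2)\qquad\text{at }r=0\, .
\ee

Rescaling $V$ and $B$ inversely is a symmetry of the reduced action, of the kind used in \cite{Clem}. Its charge is
\be
J=VB\big[x(q+k)-y(p+k)+2c\big]\, .
\ee
To check that $J$ is constant, one may use (\ref{o1})--(\ref{o3}) to find that the first two terms contribute $s(p-q)-(x+y)c$ to $J'/(VB)$, while the third contributes the opposite. At either horizon $J=V'B(q+k)$, and $V'$ has opposite signs at the two. So $q+k\ge0$ at one of them. Reversing $r$ if necessary, we may assume that
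\be\label{start}
q(0)\ge|k|>\sqrt\eta\, .
\ee

\subsection{$\lambda>-1$}

If $T<0$ then $c=0$ by (\ref{neg}), and the solution is the dS static patch, which has only one horizon. So let $T>0$. Then (\ref{trace}) implies that the sum of any two eigenvalues of $P$ is positive. From (\ref{hor}) and (\ref{start}) we get $0<p<\sqrt\eta<q$ at $r=0$. For small $r>0$ it follows that
\be\label{region}
c>0\,,\qquad d>0\,,\qquad q-p>0\,,\qquad q+k>0\, .
\ee
The last inequality holds even if $q(0)+k=0$, because then $q'(0)=0$ and $q''(0)=\eta-p(0)^2>0$.

Since $d\to-\infty$ as $r\to L$, there is a first point $r_1<L$ at which one of the four quantities in (\ref{region}) vanishes. Its derivative there cannot be positive. On $(0,r_1]$ we have $pq=\eta+cd>0$, so $p$ and $q$ are positive, and
\be\label{xy}
xy=-p-(q+k)\le-p<0\, .
\ee
Hence $x>0>y$ on this interval, and $d(r_1)>0$. Three possibilities remain at $r_1$.

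\begin{itemize}
\item \underline{$q=p$}.

Here $cd=q^2-\eta>0$, so $c>0$. From (\ref{o2}) we find $s-p=-3cd/(2p)$, and from (\ref{xy}) we have $d^2\ge-4xy\ge4p$. Therefore
\be
(q-p)'=-d(s-p)-2c=c\Big(\frac{3d^2}{2p}-2\Big)\ge4c>0\, .
\ee

\item \underline{$c=0$ and $q>p$}.

Here $pq=\eta$ and $s=2\eta/(p+q)$, so
\be
c'=\eta-sp=\eta\,\frac{q-p}{q+p}>0\, .
\ee

\item \underline{$q+k=0$ and $c>0$}.

Here $x|y|=p$, and $d>x$ gives $c<|y|(pq-\eta)/p$. Therefore
\be
q'=|y|(q-s)-c>|y|\Big(\frac\eta p-s\Big)=|y|\,\frac{q(p^2+\eta)-2\eta p}{p(p+q)}>0\, .
\ee
The last step uses $q>\sqrt\eta$ and $p^2+\eta\ge2p\sqrt\eta$.
\end{itemize}

Each case gives a contradiction, so there is no second horizon.

\subsection{$\lambda=-1$}

Now (\ref{hor}) gives $p=-2q$ or $p=0$ at $r=0$, where $q>0$. In the first case $T=-3q<0$ and $W=-12q^3\ne0$ at the horizon, which contradicts (\ref{neg}).

In the second case, consider the largest interval starting at $r=0$ on which $p+q>0$. There $s=-cd/(p+q)$, so
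\be
(Vc)'=\frac{pd}{p+q}\,(Vc)\, .
\ee
The coefficient is bounded near $r=0$, because $p=O(r^2)$ and $d=O(1/r)$. Since $Vc$ vanishes at $r=0$, we have $c=0$ on the interval. Then $pq=0$, and continuity gives $p=s=0$. By (\ref{o2}), $Bq$ is constant, so $p+q$ never reaches zero and the interval is all of $[0,L]$. But then $V''=|k|V$, and $V$ has no second zero. This completes the proof of (D).

\section{Conclusions and outlook}

We have shown that the special role of $\lambda=-1$ for dS black holes is not an artefact of the ansatz used in \cite{BHT2}. In every model with a dS vacuum, circularly symmetric static black holes inside a cosmological horizon exist only at $\lambda=-1$, as anticipated in \cite{GGI}. If the model has a vacuum with $M^2\ge0$, the symmetry assumption can be dropped. This includes all the models with a unitary dS vacuum.

At $\lambda=-1$ the field equations force conformal flatness, for dS black holes and for adS black holes with the stated fall-off. The only freedom left is to let the hair depend on the angle. In particular, there are no static multi-black-hole solutions in these classes. A dS solution has at most two horizons, which have the same surface gravity, and an adS solution has exactly one.

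Several cases are not settled by our arguments. In the range (\ref{range}) we have not excluded dS black holes without circular symmetry. We do not know whether (F2) follows from the other hypotheses of (C). For $\mu=\infty$ and $\lambda<-1$, where there is no maximally symmetric vacuum, the inequalities that we used fail. Finally, rotating solutions will need a different idea, since the norms in (\ref{id1}) and (\ref{id2}) are then indefinite.

\appendix
\section{The equation for $F$}

Here we derive (\ref{master}). We have $\eta=0$ and $\tilde U=(\tr Q+p)\gamma-Q$. From $\det U=p^2$ and (\ref{cdef}),
\be
\tilde UQ=p^2\gamma-p\,\tilde U\,,\qquad \tr(\tilde UQ)=-p\tr Q\,,\qquad \dv\tilde U=\nabla p-c=(Q-p\gamma)a\, .
\ee
The expression for $\nabla F$ in (\ref{grads}) then gives
\be
V\tilde U\nabla F=\tilde U(V^2c)-pV\tilde U\nabla V+p^2V\nabla V\, .
\ee
We use (\ref{s3}) for the divergence of the first term and (\ref{hess}) for the other two:
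\begin{align}
V^{-2}\dv\big(\tilde UV^2c\big)&=(\tr U)\,a\cdot c+p^2\tr Q+(Q-p\gamma)(a,c)\,,\\
V^{-2}\dv\big(pV\tilde U\nabla V\big)&=p(\tr Q)|a|^2+\tilde U(a,\nabla p)-2p^3-kp\tr U\,,\\
V^{-2}\dv\big(p^2V\nabla V\big)&=2p\,a\cdot\nabla p+p^2|a|^2-p^2(\tr U+2k)\, .
\end{align}
Now take the first line minus the second plus the third, and substitute $\nabla p=c+(U-2p\gamma)a$ and $\tr U=\tr Q+2p$. The terms containing $c$ add up to $2U(a,c)$, and those containing neither $a$ nor $c$ add up to $kp\tr Q$. For the terms quadratic in $a$ we use
\be
(2p\gamma-\tilde U)(U-2p\gamma)=(2p\tr Q-p^2)\gamma\,,
\ee
and find that they add up to $p(\tr Q)|a|^2$. Thus
\be
V^{-2}\dv\big(V\tilde U\nabla F\big)=p(\tr Q)\big(|a|^2+k\big)+2U(a,c)\, .
\ee
Multiplying by $V$, and using $Vc=\nabla F-VQa$ and $|a|^2+k=E/V^2$, we obtain (\ref{master}).

\end{document}
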